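\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ex}{\mathrm{ex}}

\title{\bf A short proof for linear cycles of consecutive lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang, Ma and Yepremyan extended a theorem of Verstra\"ete on cycle lengths in graphs to linear $r$-uniform hypergraphs. They showed that average degree $d\geq C(r)k$ forces linear cycles of $k$ consecutive even lengths, and also of $k$ consecutive lengths, with a logarithmic bound on the shortest cycle in each case.

We give a short, self-contained proof of both theorems. It uses one breadth-first search and one counting lemma on graphs. With $c=4r^39^r$ and $n$ the number of vertices, our bounds on the shortest length are $2\lceil\frac{\log n}{\log(d/(ck))}\rceil$ for even lengths and $\frac{6\log n}{\log(d/(c^2k))}+2$ for all lengths.
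\end{abstract}

\section{Introduction}

An $r$-uniform hypergraph, or \emph{$r$-graph}, is \emph{linear} if no pair of vertices lies in two edges. For $\ell\geq3$, the \emph{linear cycle} $C^r_\ell$ is obtained from a graph cycle of length $\ell$ by adding $r-2$ new vertices to each edge, with disjoint sets used for different edges. This note concerns the lengths of the linear cycles that must appear in a linear $r$-graph $G$ of given average degree $d(G)$.

\subsection{History}

Bondy and Simonovits \cite{BS} proved that an $n$-vertex graph with no cycle of length $2k$ has $O(kn^{1+1/k})$ edges. Verstra\"ete \cite{V} found a form of this result that is also meaningful for sparse graphs: average degree at least $8k$ forces cycles of $k$ consecutive even lengths, and the shortest of them can be bounded in terms of a radius. Jiang and Ma \cite{JM} obtained analogous results for Berge cycles in hypergraphs.

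For linear cycles, let $\ex_L(n,C^r_\ell)$ be the largest number of edges in an $n$-vertex linear $r$-graph with no copy of $C^r_\ell$. Collier-Cartaino, Graber and Jiang \cite{CGJ} showed that $\ex_L(n,C^r_\ell)=O(n^{1+1/\lfloor\ell/2\rfloor})$ for fixed $r$ and $\ell$. Jiang, Ma and Yepremyan then proved two analogues of Verstra\"ete's theorem, which apply at all densities.

\begin{theorem}[{Jiang, Ma and Yepremyan \cite[Theorems 1.3 and 1.5]{JMY}}]\label{thm:JMY}
Let $r\geq3$, and let $G$ be an $n$-vertex linear $r$-graph of average degree $d$.
\begin{itemize}
\item[(i)] If $k\geq2$ and $d\geq128r^{2r+3}k$, then $G$ has linear cycles of $k$ consecutive even lengths, starting from a length at most $2\bigl\lceil\frac{\log n}{\log(d/k)-\log(64kr^{2r+2})}\bigr\rceil$.
\item[(ii)] There are $c_1,c_2$, depending only on $r$, such that if $k\geq1$ and $d\geq c_1k$, then $G$ has linear cycles of $k$ consecutive lengths, starting from a length at most $6\bigl\lceil\frac{\log n}{\log(d/k)-c_2}\bigr\rceil+6$.
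\end{itemize}
\end{theorem}

The length bound in (i) is to be read as applying when its denominator is positive. The two parts have separate proofs in \cite{JMY}, and the proof of (i) takes up most of that paper.

\subsection{Our results}

We prove both parts of Theorem~\ref{thm:JMY} in a slightly stronger form. Throughout, put
\[
b=r9^r\qquad\text{and}\qquad c=4r^2b=4r^39^r .
\]

\begin{theorem}\label{thm:even}
Let $r\geq3$ and $k\geq1$. Every $n$-vertex linear $r$-graph of average degree $d>ck$ has linear cycles of $k$ consecutive even lengths, starting from a length at most
$2\bigl\lceil\frac{\log n}{\log(d/(ck))}\bigr\rceil$.
\end{theorem}

Since $r(3/r)^{2r}\leq3$, we have $c\leq12r^{2r+2}$. So Theorem~\ref{thm:even} implies Theorem~\ref{thm:JMY}(i) with the constants stated there. It also gives the following form of \cite[Corollary 1.4]{JMY}, where the coefficient is $64k^2r^{2r+3}$.

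\begin{corollary}\label{cor:turan}
For $r\geq3$, $k\geq2$ and all $n$, we have $\ex_L(n,C^r_{2k})\leq4r^29^r\,k\,n^{1+1/k}$.
\end{corollary}

The next theorem implies Theorem~\ref{thm:JMY}(ii), with $c_1=2c^2$ and $c_2=2\log c$.

\begin{theorem}\label{thm:all}
Let $r\geq3$ and $k\geq1$. Every $n$-vertex linear $r$-graph of average degree $d>c^2k$ has linear cycles of $k$ consecutive lengths, starting from a length at most
$\frac{6\log n}{\log(d/(c^2k))}+2$.
\end{theorem}

Several ideas below come from earlier work. Finding a dense level of a breadth-first search, and closing cycles through a last common ancestor, go back to \cite{BS,V}. Trees are grown by matchings in \cite{CGJ,JMY}. Jiang and Ma \cite{JM} introduced the use of a path whose first edge lies in one class and whose other edges lie in a second class. Random cleaning of a level appears in \cite[Lemma 3.4]{JMY}, and our deduction of Theorem~\ref{thm:all} follows the plan of \cite{JMY}, in which a second search is run inside the output of the first.

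The simplification comes from two changes.
\begin{itemize}
\item We clean \emph{every} level before growing the next one (Lemma~\ref{lem:search}). One search then serves both theorems. Each surviving edge has exactly one vertex that is joined to the root, so only one kind of dense configuration can arise. This removes the $r$-partite reduction, the transversal lemma and the case analysis of \cite[Lemmas 4.4, 4.7 and 4.10]{JMY}.
\item We replace the rainbow path lemma \cite[Lemma 4.2]{JMY}, which is proved using increasing paths in a degeneracy ordering, by a short count in an uncoloured graph (Lemma~\ref{lem:cores}). All paths in the dense configuration can then be built greedily.
\end{itemize}
No outside result is used in the proofs.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:all} contains the search and the proof of Theorem~\ref{thm:all}. Theorem~\ref{thm:even} and Corollary~\ref{cor:turan} are proved in Section~\ref{sec:even}, and Section~\ref{sec:remarks} recalls an open question.

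\section{Notation}\label{sec:notation}

We identify a subgraph $H$ with its set of edges and let $V(H)$ be the union of these edges. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges. Logarithms are to base $2$ unless another base is shown.

A \emph{linear $(u,v)$-path} of length $\ell$ is a sequence $w_0,e_1,w_1,\dots,e_\ell,w_\ell$ in which $u=w_0,\dots,w_\ell=v$ are distinct vertices, the edge $e_i$ contains $w_{i-1}$ and $w_i$, we have $e_i\cap e_{i+1}=\{w_i\}$, and non-consecutive edges are disjoint. A path of length $0$ is a single vertex. Two linear $(u,v)$-paths of total length at least $3$ that share only $u$ and $v$ form a linear cycle.

We use three standard facts. The first two concern linear $r$-graphs.
\begin{itemize}
\item[(F1)] Any two vertices of a connected subgraph are joined by a linear path in that subgraph. Indeed, a shortest chain of edges between them is such a path.
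\item[(F2)] If $P$ is a linear path of length $\ell$ ending at $w$, then among any $(r-1)\ell+1$ edges containing $w$ there is one that meets $V(P)$ only in $w$. Indeed, each of the other $(r-1)\ell$ vertices of $P$ lies in at most one edge with $w$.
\item[(F3)] For $K>0$, the \emph{$K$-core} $C$ of a graph or hypergraph $H$ is what remains after repeatedly deleting a vertex of degree less than $K$, together with its edges. Every vertex of $C$ has degree at least $K$ in $C$. Each deletion removes fewer than $K$ edges. Hence
\[
e(H)\leq e(C)+K\,|V(H)\setminus V(C)|,
\]
and $C$ is nonempty if $e(H)\geq Kv(H)>0$. In particular, an $r$-graph of average degree $d>0$ has a subgraph of minimum degree at least $d/r$.
\end{itemize}

\section{Cycles of consecutive lengths}\label{sec:all}

We begin with the structure that the search produces.

\begin{definition}
Let $x$ be a vertex of a linear $r$-graph $G$. A subgraph $F$ is \emph{attached to $x$ at depth $m$} if it comes with a set $A\subseteq V(F)$ of \emph{anchors} and, for each $a\in A$, a linear $(x,a)$-path $P_a$ of length $m$ in $G$, such that
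\begin{itemize}
\item[(A1)] every edge of $F$ contains exactly one anchor, and
\item[(A2)] $V(P_a)\cap V(F)=\{a\}$ for every $a\in A$.
\end{itemize}
The attachment is \emph{tree-like} if, for any two anchors $a$ and $a'$, every common vertex of $P_a$ and $P_{a'}$ lies on their longest common initial segment.
\end{definition}

Every subgraph of $F$ is also attached to $x$ at depth $m$, by the anchors that it contains.

\begin{lemma}\label{lem:search}
Let $G$ be a linear $r$-graph with at most $n$ vertices and minimum degree at least $\delta>0$. Let $x\in V(G)$ and $\lambda>1$, and put $D=\delta/(b\lambda)$. For each of the following properties, $G$ has a nonempty subgraph $F$ with that property which is attached to $x$ at some depth $m<\log_\lambda n$.
\begin{itemize}
\item[(a)] $F$ has minimum degree at least $D$.
\item[(b)] The attachment is tree-like, and there is a vertex set $W\supseteq A$ such that $e(F)>D|W|$ and every edge of $F$ meets $W\setminus A$.
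\end{itemize}
\end{lemma}

\begin{proof}
We construct vertex sets $V_0\subseteq V_1\subseteq\cdots$, starting from $V_{-1}=\emptyset$ and $V_0=\{x\}$. Each vertex $v$ of the level $L_i=V_i\setminus V_{i-1}$ receives a linear $(x,v)$-path $P_v$ of length $i$ inside $V_i$. For $i\geq1$, the last edge $e_v$ of $P_v$ will meet $V_{i-1}$, and the rest of $P_v$ will lie inside $V_{i-1}$. For the root, put $e_x=\{x\}$. Given $V_i$ and these paths, we take two steps.

\medskip\noindent\emph{Cleaning.}
Let $E_i$ be the set of edges of $G$ that meet $V_i$ but not $V_{i-1}$. For each $f\in E_i$ fix a vertex $v=v(f)\in f\cap L_i$. Then $f\cap e_v=\{v\}$; for $i\geq1$ this holds by linearity, because $e_v$ meets $V_{i-1}$ and $f$ does not.

Colour the vertices red, blue or green, independently and uniformly at random. Keep $f$ if
\[
v\text{ is red},\qquad f\setminus\{v\}\text{ is blue},\qquad e_v\setminus\{v\}\text{ is green}.
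\]
This has probability at least $3^{1-2r}$. Fix a colouring for which the set $F_i$ of kept edges satisfies
\begin{equation}\label{eq:clean}
e(F_i)\geq3^{1-2r}|E_i| ,
\end{equation}
and let $A_i=\{v(f):f\in F_i\}\subseteq L_i$. Each edge of $F_i$ has exactly one red vertex, which gives (A1). For $a\in A_i$, every vertex of $P_a$ other than $a$ is green or lies in $V_{i-1}$, and $F_i$ has no such vertices. This gives (A2). Thus $F_i$ is attached to $x$ at depth $i$, with anchor set $A_i$.

\medskip\noindent\emph{Growing.}
For (a), let $M_i=F_i$. For (b), let $M_i$ be a maximal subset of $F_i$ such that the sets $e\setminus A_i$, $e\in M_i$, are pairwise disjoint. Put $V_{i+1}=V_i\cup V(M_i)$. For $v\in L_{i+1}$, choose an edge $e_v\in M_i$ containing $v$, let $a$ be its anchor, and let $P_v$ be $P_a$ followed by $e_v$. By (A2), this is a linear path of the required form. Note that $W_i=L_i\cup L_{i+1}$ contains both $A_i$ and $V(M_i)$.

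\medskip\noindent\emph{A dense level.}
Let $p=\lceil\log_\lambda n\rceil$, and suppose that $|E_i|\leq\delta|W_i|/(2r\lambda)$ for all $0\leq i<p$. The edges that meet $V_i$ are those of $E_0\cup\dots\cup E_i$, so for $0\leq i<p$ we have
\[
\frac{\delta|V_i|}{r}\leq\sum_{j=0}^i|E_j|\leq\frac{\delta}{2r\lambda}\sum_{j=0}^i\bigl(|L_j|+|L_{j+1}|\bigr)<\frac{\delta|V_{i+1}|}{r\lambda}.
\]
Then $|V_p|>\lambda^p\geq n$, which is impossible. Hence $|E_m|>\delta|W_m|/(2r\lambda)$ for some $m\leq p-1<\log_\lambda n$. Since $2r3^{2r-1}\leq b$, inequality \eqref{eq:clean} gives
\[
e(F_m)>D|W_m| .
\]

For (a), we have $V(F_m)=V(M_m)\subseteq W_m$, so by (F3) we may take $F$ to be the $D$-core of $F_m$.

For (b), take $F=F_m$ and $W=W_m$. By the maximality of $M_m$, every edge of $F$ meets $V(M_m)\setminus A_m\subseteq W\setminus A_m$. It remains to check, by induction on $i$, that the attachment of $F_i$ is tree-like. This is trivial for $i=0$. Let $u,v\in A_{i+1}$ be distinct. By (A2) for $F_{i+1}$, the vertex $v$ is not on $P_u$, so $e_u\neq e_v$. The sets $e_u\setminus A_i$ and $e_v\setminus A_i$ are therefore disjoint. By (A2) for $F_i$, they also avoid every path $P_a$ with $a\in A_i$. So the last edges of $P_u$ and $P_v$ create no new common vertex, and the induction is complete.
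\end{proof}

Theorem~\ref{thm:all} follows by applying part (a) twice.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\lambda=\sqrt{d/(c^2k)}>1$. By (F3), we may pass to a subgraph of minimum degree at least $d/r$. Lemma~\ref{lem:search}(a), with any root, gives a subgraph $F$ of minimum degree at least $d/(rb\lambda)$, with depth $m$, anchor set $A$ and paths $P_a$. Fix $x\in A$ and apply Lemma~\ref{lem:search}(a) inside $F$, with root $x$. We obtain $F'\subseteq F$, with depth $m'$, anchor set $A'$ and paths $P'_a\subseteq F$. Here $m,m'<\log_\lambda n$, and $F'$ has minimum degree at least
\[
\frac{d}{rb^2\lambda^2}=16r^3k>rk .
\]

Some edge $e_1$ of $F'$ avoids $x$, since otherwise, by linearity, all other vertices of $F'$ would have degree one. Let $y$ be the vertex of $e_1\cap A$. By (F1), the union $P_x\cup P_y$ contains a linear $(x,y)$-path $Q$, of length $q\leq2m$. By (A2), $Q$ meets $V(F)$ only in $x$ and $y$.

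Starting with $w_0=y$ and $e_1$, use (F2) to build a linear path $w_0,e_1,w_1,\dots,e_{k+1},w_{k+1}$ in $F'$, choosing each $w_t$ in $e_t\setminus(A'\cup\{w_{t-1}\})$. This set is nonempty because $r\geq3$ and $|e_t\cap A'|=1$.

For $2\leq t\leq k+1$, let $a_t$ be the vertex of $e_t\cap A'$. As $a_t\neq w_{t-1}$, the edges $e_t,\dots,e_1$ form a linear $(a_t,y)$-path. By (A2) for $F'$, putting $P'_{a_t}$ in front of it gives a linear $(x,y)$-path of length $m'+t$ in $F$. With $Q$, this path forms a linear cycle of length $q+m'+t$. These $k$ lengths are consecutive, and the smallest is at most
\[
2m+m'+2<3\log_\lambda n+2=\frac{6\log n}{\log(d/(c^2k))}+2 .\qedhere
\]
\end{proof}

\section{Cycles of consecutive even lengths}\label{sec:even}

\subsection{A lemma on cores}

We shall need a path that starts in one part of an edge partition and then stays in the other. The next lemma supplies a first edge from which such a path can be continued greedily.

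\begin{lemma}\label{lem:cores}
Let $K>0$, and let $B$ be a graph that is minimal, under taking subgraphs, subject to $e(B)>2Kv(B)$. If the edges of $B$ are partitioned into two nonempty subgraphs $B_1$ and $B_2$, then the $K$-core of one of them contains a vertex of the other.
\end{lemma}

\begin{proof}
Suppose not. Let $C_s$ be the $K$-core of $B_s$, and let $R=V(B)\setminus(V(C_1)\cup V(C_2))$. Then $C_1$ and $C_2$ are vertex-disjoint, and $V(B_s)\setminus V(C_s)\subseteq R$ for $s=1,2$. By (F3) and the minimality of $B$,
\[
e(B_s)\leq e(C_s)+K|R|\leq2Kv(C_s)+K|R| .
\]
Adding the two inequalities gives $e(B)\leq2Kv(B)$, a contradiction.
\end{proof}

\subsection{Closing the cycles}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $\lambda=d/(ck)>1$ and $K=2rk$. By (F3), we may pass to a subgraph of minimum degree at least $\delta=d/r$. Apply Lemma~\ref{lem:search}(b), with any root, to obtain $F$, $A$, $W$, the depth $m$ and the paths $P_a$. Since $\delta/(b\lambda)=4rk$, we have $e(F)>2K|W|$.

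In each edge of $F$, select the pair formed by its anchor and one of its vertices in $W\setminus A$. By linearity these pairs are distinct, so they form a bipartite graph between $A$ and $W\setminus A$ with more than $2K|W|$ edges. Let $B$ be a minimal subgraph of this graph with $e(B)>2Kv(B)$, and let $S=V(B)\cap A$. As $B$ is not a star, $|S|\geq2$.

Consider the longest initial segment shared by all the paths $P_a$ with $a\in S$. It has length $m-h$ for some $1\leq h\leq m$. Fix one of these paths. Let $S_1$ consist of those $a\in S$ for which $P_a$ agrees with the fixed path for one more step, and let $S_2=S\setminus S_1$. Both sets are nonempty. For $a\in S_1$ and $a'\in S_2$, the longest common initial segment of $P_a$ and $P_{a'}$ has length exactly $m-h$. Since the attachment is tree-like and satisfies (A2), the last $h$ edges of these two paths show that
\begin{equation}\label{eq:return}
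\text{some linear $(a,a')$-path of length $2h$ meets $V(F)$ only in $a$ and $a'$.}
\end{equation}

Let $B_s$ consist of the edges of $B$ that meet $S_s$. By Lemma~\ref{lem:cores}, and since \eqref{eq:return} is symmetric in $S_1$ and $S_2$, we may assume that the $K$-core $C$ of $B_2$ contains a vertex $y_0$ of $B_1$. No anchor lies in both $B_1$ and $B_2$. So $y_0\notin A$, and $y_0$ has a neighbour $a_0\in S_1$ in $B$.

Extend the edge $a_0y_0$, one edge of $C$ at a time, to a path
\[
a_0\,y_0\,a_1\,y_1\cdots y_{k-1}\,a_k
\]
whose corresponding edges in $F$ form a linear path. This is possible by (F2): before each step the length is less than $2k$, while the current end vertex has degree at least $K=2rk$ in $C$. All of $a_1,\dots,a_k$ lie in $S_2$.

For $1\leq t\leq k$, the first $2t$ edges of this linear path form a linear $(a_0,a_t)$-path in $F$. By \eqref{eq:return}, it closes to a linear cycle of length $2h+2t$. Finally, the integer $m$ is less than $\log_\lambda n$, so the smallest of these lengths is $2h+2\leq2(m+1)\leq2\lceil\log_\lambda n\rceil$.
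\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:turan}]
An $n$-vertex linear $r$-graph with more than $(c/r)kn^{1+1/k}$ edges has average degree $d>ckn^{1/k}$. By Theorem~\ref{thm:even}, it has linear cycles of $k$ consecutive even lengths, starting from a length between $4$ and $2k$. One of these lengths is $2k$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The two parts of Lemma~\ref{lem:search} differ only in the choice of $M_i$. Part (a) makes all vertices of $F$ have large degree, which lets us reach both parities. Part (b) controls only two vertices of each edge, but it gives return paths of one common length, so a single search suffices. We do not know how to obtain both features at once. In particular, our argument does not settle the following question of Jiang, Ma and Yepremyan \cite[Question 5.1]{JMY}.

\begin{question}
Can the length bound in Theorem~\ref{thm:all} be lowered to $2\bigl\lceil\frac{\log n}{\log(d/k)-C}\bigr\rceil$ for some $C=C(r,k)$, with a degree condition that is still linear in $k$?
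\end{question}

\end{document}
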